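\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\xB}{\mathcal{B}}
\newcommand{\xD}{\mathcal{D}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ac}{\sim_{\AC}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Left-Linear AC Completeness without AC Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Left-linear completion modulo an equational theory uses only syntactic
unification, and its results decide equations by ordinary rewriting and a
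single equivalence check. With AC axioms it is known to diverge on very
simple inputs, including ground ones. We show that auxiliary symbols remove
this limitation. Every finite left-linear system which is complete for
rewriting modulo AC can be effectively turned into a finite left-linear
system which is complete in Huet's sense, modulo finitely many linear axioms
that become AC identities when the new symbols are expanded. The new system
computes the same normal forms without AC matching, and it is Church--Rosser
on all terms over the enlarged signature. More generally, a finite
AC-complete system has such a simulation if and only if the linearization of
each of its left-hand sides is reducible. For abelian groups no extension of
the signature helps.
\end{abstract}

\section{Introduction}

Knuth--Bendix completion \cite{KB70} has been adapted to associative and
commutative (AC) function symbols in two ways. General AC completion
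\cite{PS81,JK86} computes overlaps by AC unification and applies rules by AC
matching. Huet \cite{H80} observed that for left-linear rules both operations
can be syntactic, provided that overlaps between rules and axioms are
resolved as well. An equation is then decided by normalizing its two sides
with the ordinary rewrite relation and comparing the results modulo the
axioms. Inference systems for this \emph{left-linear completion} are due to
Bachmair \cite{B91} and Avenhaus \cite{A95}.

Niederhauser, Hirokawa and Middeldorp \cite{NHM25} compared the two methods.
They proved that general AC completion simulates left-linear AC completion,
and they showed that the converse fails badly. Two summands which form a
redex can be separated by arbitrarily many others, so even three ground
equations may require infinitely many rules. This raises the question of
whether AC matching is indispensable for left-linear systems, or whether the
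divergence is only caused by the choice of signature.

We answer this question. Every finite left-linear AC-complete system can be
simulated, over a larger signature, by a finite left-linear system which is
complete in Huet's sense (Theorem~\ref{thm:main}). There is no restriction on
the number of AC symbols, on their nesting in left-hand sides, or on the
right-hand sides. The simulation adds finitely many linear axioms for the new
symbols. These only express AC equalities, and the final comparison of normal
forms can be carried out as an ordinary AC check. We also determine exactly
which finite AC-complete systems, left-linear or not, admit such a simulation
(Theorem~\ref{thm:char}).

It is well known that new symbols can make a complete system finite. Kapur
and Narendran \cite{KN85} gave an example in string rewriting, and Diekert
\cite{D86} proved that every finitely generated commutative monoid has a
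finite complete string rewrite system over suitable generators. Bergstra and
Tucker \cite{BT95} specify every computable algebra by a finite complete
system with hidden functions. Their theorem concerns ground terms, whereas we
have to preserve all equations with variables. It is also known that linear
AC patterns can be matched in polynomial time \cite{BKN87} and that AC
matching can be compiled \cite{MK98}. These are algorithms which are run on
well-formed input. A complete system must behave correctly under every
strategy and on every term, including terms in which a part of an auxiliary
data structure is replaced by a variable. This requirement is the main
difficulty of our construction.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:sim} states the
main theorem. In Section~\ref{sec:arr} we introduce representations of sums
and single out the optimal ones. Section~\ref{sec:local} shows that
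optimality and reducibility can be recognized from parts of bounded size. The
rewrite system is defined and proved correct in Section~\ref{sec:system}.
Section~\ref{sec:scope} contains the characterization and its consequences
for completion.

\section{Preliminaries}
\label{sec:prelim}

We use the standard notions of term rewriting \cite{BN98}. All signatures are
single-sorted.

\subsection{Rewriting Modulo}

The \emph{depth} of an occurrence in a term is the length of its position.
The \emph{height} of a term is the largest number of function symbols on a
path. A \emph{prefix} of $t$ is a linear term $p$ with $t = p\sigma$ for some
substitution $\sigma$. We identify a prefix with the set of occurrences of
function symbols which it covers, so a union of prefixes is a prefix. An
equation is \emph{regular} if its sides have the same variables, and
\emph{linear} if in addition both sides are linear.

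Let $\xR$ be a term rewrite system (TRS) and $\xB$ a set of regular
equations. We write $\sim_\xB$ for $\leftrightarrow_\xB^*$ and
$\to_{\xR/\xB}$ for $\sim_\xB \cdot \to_\xR \cdot \sim_\xB$. The TRS $\xR$ is
\emph{complete modulo $\xB$} if $\to_{\xR/\xB}$ terminates and
\[
{\leftrightarrow^*_{\xR \cup \xB}} \;\subseteq\;
{\to_\xR^* \cdot \sim_\xB \cdot \mathrel{{}_\xR^{\,*}\!\!\leftarrow}}
\]
Note that the right-hand side uses the ordinary rewrite relation. Huet
\cite{H80} proved that if $\xR$ is left-linear and $\to_{\xR/\xB}$ terminates,
then it suffices to check this inclusion for the ordinary critical pairs of
$\xR$ and those between $\xR$ and the two orientations of $\xB$.

\subsection{AC Rewriting}

Let $\xF$ be a finite signature in which some binary symbols are AC symbols
and the others are \emph{free}. The set of the corresponding axioms is
denoted by $\AC$. A TRS $\xS$ is \emph{AC-complete} if $\to_{\xS/\AC}$
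terminates and terms which are convertible in $\xS \cup \AC$ have AC-equal
$\xS/\AC$-normal forms. This is the property which general AC completion
establishes. It is weaker than being complete modulo $\AC$.

For an AC symbol $+$, the \emph{summands} of $t$ are its maximal subterms
whose root is not $+$. A term $t$ \emph{matches} $p$ if $t \ac p\sigma$ for
some $\sigma$. The TRS $\xS^e$ consists of $\xS$ and the rules
$\ell + x \to r + x$, where $\ell \to r \in \xS$, the root of $\ell$ is an AC
symbol $+$, and $x$ is fresh. We use three standard facts. The first two
follow by flattening sums, and the third is the critical pair theorem of
\cite{PS81,JK86}.
\begin{itemize}
\item[(F1)]
Let $p \ac q_1 + \dots + q_r + x_1 + \dots + x_v$ be linear with
$r + v \geq 2$, where the $q_i$ are the non-variable summands. A term with
$n$ summands matches $p$ if and only if $r$ distinct occurrences of summands
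match $q_1, \dots, q_r$, and moreover $n = r$ if $v = 0$ and $n \geq r + v$ if
$v > 0$.
\item[(F2)]
A term is $\xS/\AC$-reducible if and only if it has a subterm which matches a
left-hand side of $\xS^e$. This subterm can be chosen such that it is not a
sum directly below another occurrence of the same AC symbol.
\item[(F3)]
If $\to_{\xS/\AC}$ terminates, then $\xS$ is AC-complete if and only if the
AC critical pairs of $\xS^e$ are joinable modulo AC.
\end{itemize}

\section{Plain Simulations}
\label{sec:sim}

Let $\Sigma \supseteq \xF$ be a signature. An \emph{expansion} assigns to each
$n$-ary symbol of $\Sigma$ a linear term over $\xF$ with exactly the variables
$x_1, \dots, x_n$, where $f \in \xF$ is assigned $f(x_1,\dots,x_n)$. We write
$|t|$ for the term obtained by expanding all symbols of $t$.

\begin{defi}
\label{def:sim}
Let $\xS$ be an AC-complete TRS over $\xF$. A \emph{plain simulation} of
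$\xS$ consists of a finite signature $\Sigma \supseteq \xF$ with an expansion,
a finite left-linear TRS $\xR$ over $\Sigma$ and a finite set
$\xB \supseteq \AC$ of linear equations over $\Sigma$ such that
\begin{enumerate}
\item $\xR$ is complete modulo $\xB$,
\item $|\ell| \ac |r|$ for all $\ell \approx r \in \xB$, and $|\ell| \ac |r|$
or $|\ell| \to_{\xS/\AC} |r|$ for all $\ell \to r \in \xR$,
\item if $u$ is an $\xR$-normal form of a term over $\xF$, then $|u|$ is an
$\xS/\AC$-normal form, and
\item the two sides of each rule of $\xS$ are convertible in $\xR \cup \xB$.
\end{enumerate}
\end{defi}

Condition (2) prevents any part of the theory other than AC from being hidden
in $\xB$. For terms $s, t$ over $\xF$ with $\xR$-normal forms $s', t'$, the
statements
\[
s \leftrightarrow^*_{\xS \cup \AC} t \qquad\quad
s \leftrightarrow^*_{\xR \cup \xB} t \qquad\quad
s' \sim_\xB t' \qquad\quad
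|s'| \ac |t'|
\]
are equivalent: each implies the next by (4), (1) and (2), and the last
implies the first by (2). So the extension is conservative, and validity is
decided by ordinary rewriting and one AC check.

\begin{exa}
\label{exa:and}
Let $\cdot$ be an AC symbol and let $\xS$ consist of the rules
$\m{0} \cdot \m{0} \to \m{0}$, $\m{0} \cdot \m{1} \to \m{0}$ and
$\m{1} \cdot \m{1} \to \m{1}$. Left-linear completion diverges on this
AC-complete TRS \cite[Section~7.1]{NHM25}. We add unary symbols $\m{z}$ and
$\m{o}$ which expand to $\m{0} \cdot x$ and $\m{1} \cdot x$, and take the
rules
\begin{align*}
\m{0} \cdot x &\to \m{z}(x) & x \cdot \m{0} &\to \m{z}(x) &
\m{z}(x) \cdot y &\to \m{z}(x \cdot y) & x \cdot \m{z}(y) &\to \m{z}(x \cdot y) \\
\m{1} \cdot x &\to \m{o}(x) & x \cdot \m{1} &\to \m{o}(x) &
\m{o}(x) \cdot y &\to \m{o}(x \cdot y) & x \cdot \m{o}(y) &\to \m{o}(x \cdot y) \\
\m{z}(\m{z}(x)) &\to \m{z}(x) & \m{z}(\m{o}(x)) &\to \m{z}(x) &
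\m{o}(\m{z}(x)) &\to \m{z}(x) & \m{o}(\m{o}(x)) &\to \m{o}(x) \\
\m{z}(\m{0}) &\to \m{0} & \m{z}(\m{1}) &\to \m{0} &
\m{o}(\m{0}) &\to \m{0} & \m{o}(\m{1}) &\to \m{1}
\end{align*}
Termination modulo AC follows by interpreting $\cdot$ as multiplication, the
unary symbols as successor and the constants as $2$, over the integers
greater than $1$. The normal forms are $\m{0}$, $\m{1}$, $X$, $\m{z}(X)$ and
$\m{o}(X)$, where $X$ is a product of variables. Their expansions are
$\xS/\AC$-normal forms and determine them modulo AC. Hence we have a plain
simulation with $\xB = \AC$.
\end{exa}

Our main result states that a plain simulation always exists.

\begin{thm}
\label{thm:main}
Every finite left-linear \textup{AC}-complete \textup{TRS} has a plain
simulation, which can be computed from it.
\end{thm}

In Example~\ref{exa:and} the relevant summands are constants which absorb each
other. In general a sum can have arbitrarily many relevant summands, and we
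keep them in lists according to the patterns which they match. A rule only
sees the beginning of a list, so every entry must really match the patterns
of its list. This can be enforced by merging the list constructor and the
matching part of the entry into one symbol. However, that part may contain
further lists, whose constructors have to be merged with their own entries,
and so on. We stop this regress by storing a few summands for each pattern in
front of the lists, in the order of increasing patterns.

\section{Representing Sums}
\label{sec:arr}

Until the end of Section~\ref{sec:system} we fix a nonempty finite left-linear
AC-complete TRS $\xS$ over $\xF$. (For the empty TRS there is nothing to
prove.) The \emph{patterns} $p_1, \dots, p_m$ are the non-variable subterms of
the left-hand sides of $\xS^e$, listed by non-decreasing size. They are
linear. Let $k$ be larger than the size of every pattern. For an AC symbol
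$+$, the set of patterns whose root is not $+$ is denoted by $P_+$.

\subsection{Symbols and Meanings}

The \emph{sorts} of an AC symbol $+$ are the numbers $0, \dots, m+1$ and the
nonempty subsets of $P_+$. The latter are called \emph{list sorts}. Sorts of
different AC symbols are regarded as different. Sorts are only labels and do
not restrict the formation of terms.

We extend $\xF$ by free unary symbols $\m{in}_a$ and $\m{out}_a$ for all
nonzero sorts $a$, and let $\xD$ consist of the rules
$\m{out}_a(\m{in}_a(x)) \to x$. By convention,
$\m{in}_0(t) = \m{out}_0(t) = t$.

\begin{lem}
\label{lem:SD}
The \textup{TRS} $\xS \cup \xD$ is \textup{AC}-complete.
\end{lem}

\begin{proof}
Erasing the new symbols maps $\xS/\AC$-steps to $\xS/\AC$-steps and
$\xD$-steps to equalities. Since $\xD$-steps decrease the size, we obtain
termination. The rules of $\xD$ overlap neither with each other nor with
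$\xS^e$, so (F3) applies.
\end{proof}

\begin{defi}
For each AC symbol $+$ we introduce the function symbols described in the
following table, omitting those without arguments. Each of them has a sort.
Each argument is either an \emph{element}, labelled by a nonempty subset of
$P_+$ called its \emph{claim}, or a \emph{link}, labelled by a sort.
\begin{center}
\small
\begin{tabular}{llp{3.9cm}p{4.6cm}}
\toprule
symbol & sort & elements & links \\
\midrule
join & any $a$ & none & two of sort $a$ \\
header & $0$ & none & at most $k$ of sort $0$ and exactly one of sort $1$ \\
header & $1 \leq j \leq m$ & at most $k$, with claim $\{p_j\}$; none if
$p_j \notin P_+$ & at most one of each of the sorts $0$, $j$ and $j+1$ \\
header & $m+1$ or a list sort & none & at most one of each of the following:
sort $0$, its own sort, any list sort \\
cell & a list sort $\alpha$ & one, with claim $\alpha$ & at most one of sort
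$\alpha$ \\
\bottomrule
\end{tabular}
\end{center}
The order of the arguments is fixed arbitrarily. The join of sort $0$ is $+$
itself. A link is an \emph{own link} if it has the sort of its symbol, and an
\emph{exit} otherwise. The finite signature $\Gamma \supseteq \xF$ consists of
these symbols and the free symbols of $\xF$.
\end{defi}

\begin{defi}
The \emph{meaning} $\sem{t}$ of a term $t$ over $\Gamma$ is defined
recursively. Variables and free symbols stand for themselves. If $f$ is a
symbol of $+$ with sort $a$, then $\sem{f(t_1,\dots,t_n)}$ is the $\xD$-normal
form of $\m{in}_a(u_1 + \dots + u_n)$, where $u_i = \sem{t_i}$ for an element
and $u_i = \m{out}_{a'}(\sem{t_i})$ for a link of sort $a'$. A term is
\emph{sound} if the meaning of each element in it matches all patterns in its
claim.
\end{defi}

\begin{exa}
Suppose that $e_1, \dots, e_n$ are terms over $\xF$ which match
$p_1 \in P_+$, where $n > 2k$. With suitable headers $\m{H}_j$ of sort $j$ and
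cells $\m{c}$, $\m{c}'$ of sort $\{p_1\}$, the term
\[
\m{H}_0\bigl(e_1,\dots,e_k,\,
\m{H}_1\bigl(e_{k+1},\dots,e_{2k},\,
\m{H}_2(\cdots \m{H}_{m+1}(\m{c}(e_{2k+1}, \cdots \m{c}'(e_n) \cdots))
\cdots)\bigr)\bigr)
\]
is sound and means $e_1 + \dots + e_n$ modulo AC. The first header shows that
there are many summands, without making any claim. The second one shows that
many of them match $p_1$. The subterm starting at $\m{H}_1$ means
$\m{in}_1(e_{k+1} + \dots + e_n)$. The symbol $\m{in}_1$ is needed because
this subterm may be part of a normal form, although it is not the
representation which we would choose for its own sum.
\end{exa}

\begin{lem}
\label{lem:basic}
Let $C$ be a context and $\sigma$ a substitution.
\begin{enumerate}
\item If $\sem{s} \ac \sem{t}$ then $\sem{C[s\sigma]} \ac \sem{C[t\sigma]}$.
\item If $\sem{t}$ matches a pattern then so does $\sem{t\sigma}$. If
$\sem{t}$ is $\xS/\AC$-reducible then so is $\sem{C[t\sigma]}$.
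\item Every $\xD$-normal form is the meaning of a term without elements.
\end{enumerate}
\end{lem}

\begin{proof}
Normalization by $\xD$ respects AC equality, which gives (1). It preserves
instances of non-variable terms over $\xF$ and erases no symbols of $\xF$,
which gives (2). For (3), note that $\m{in}_a(x)$ is the meaning of a header
of sort $a$ with a single link of sort $0$, and that $\m{out}_a(x)$ is the
meaning of a chain of unary headers leading from sort $0$ to a link of sort
$a$.
\end{proof}

A link is \emph{internal} if the root of its argument has the sort of the
link. A \emph{block} is a maximal set of occurrences of joins, headers and
cells connected by internal links. Its sort is that of its root. A
\emph{region} is a maximal part of a block connected by internal own links.
The arguments of a block other than internal links are its \emph{leaves}. A
leaf at a link of sort $a$ is an \emph{$a$-leaf}, and the other leaves are
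elements. The \emph{type} of an element or $0$-leaf in a block of $+$ is the
set of patterns in $P_+$ which its meaning matches. Such a leaf is
\emph{typed} if this set is nonempty.

A block is \emph{degenerate} if it has sort $0$ and a single leaf, which is an
element or a $0$-leaf. Its root is then a header without own links, and it
can be replaced by its leaf without changing the meaning.

\begin{lem}
\label{lem:blocks}
Let $s$ and $t$ be sound terms without degenerate blocks such that
$\sem{s} \ac \sem{t}$. Then $s$ and $t$ are the same variable, or they have
the same free root and corresponding arguments have \textup{AC}-equal
meanings, or they start with blocks of the same sort. In the last case there
is a bijection between the leaves of these blocks which preserves meanings
modulo \textup{AC} and, for every $a \neq 0$, matches the $a$-leaves of one
block with those of the other.
\end{lem}

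\begin{proof}
By induction on terms we obtain the following description. A term which
starts with a block of $+$ of sort $a$ means $\m{in}_a(u)$, where $u$ has
exactly one summand for each leaf. For an $a'$-leaf $e$ with $a' \neq 0$ this
summand is $\m{out}_{a'}(\sem{e})$. For any other leaf $e$ it is $\sem{e}$,
and its root is neither $+$ nor a symbol $\m{out}_{a'}$ of $+$.

Indeed, by the induction hypothesis a meaning has root $\m{in}_{a'}$ exactly
if the term starts with a block of sort $a' \neq 0$. As there are no
degenerate blocks, it has root $+$ or some $\m{out}_{a'}$ of $+$ exactly if
the term starts with a block of $+$ of sort $0$. This settles the leaves at
links, and an element matches a pattern in $P_+$. The lemma is immediate from
the description.
\end{proof}

\subsection{Optimal Terms}

Two headers or two cells are of the same \emph{kind} if they are equal, or if
they have the same nonzero sort and differ only in the presence of the own
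link.

\begin{defi}
The \emph{weight} $w(t)$ of a term over $\Gamma$ is the vector of the
following integers:
\begin{itemize}
\item[(W1)] the sum of $k - n$ over all headers of sort $0$, where $n$ is the
number of own links,
\item[(W2)] minus the number of elements,
\item[(W3)] for $j = 1, \dots, m$ in turn, the number of headers of sort $j$
followed by minus the number of their elements,
\item[(W4)] minus the sum of the sizes of the claims of all cells,
\item[(W5)] the number of exits,
\item[(W6)] the number of headers,
\item[(W7)] for each kind of header or cell, the number of its occurrences.
\end{itemize}
In (W1) and (W3) we sum over all AC symbols. Weights are compared
lexicographically. A sound term is \emph{minimal} if no sound term with an
AC-equal meaning is lighter.

We rank joins below cells and cells below headers. A term is \emph{tidy} if
no symbol has a child of higher rank in its own region. It is \emph{optimal}
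if it is minimal and tidy. Finally, $\mu(t)$ is the number of pairs $(f,f')$
of occurrences in a common region of $t$ such that $f$ has higher rank than
$f'$ and $f'$ does not lie below $f$.
\end{defi}

The weight of a term is the sum of the weights of its symbols. Joins and own
links of nonzero sort contribute nothing. A \emph{rearrangement} of a block is
a block of the same sort with the same leaves, in which $a$-leaves with
$a \neq 0$ remain $a$-leaves and every other leaf is a $0$-leaf or an element
whose type contains its claim. Replacing a block by a rearrangement preserves
soundness and the meaning modulo AC.

\begin{lem}
\label{lem:optimal}
\leavevmode
\begin{enumerate}
\item Minimal terms have no degenerate blocks. The weights of the sound terms
with a given meaning modulo \textup{AC} admit no infinite descending chain.
\item A sound term without degenerate blocks is minimal if and only if none
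of its blocks has a lighter rearrangement.
\item If $s$ is minimal but not tidy, then rearranging its blocks yields an
optimal term $t$ with $\mu(C[s\sigma]) > \mu(C[t\sigma])$ for all $C$ and
$\sigma$.
\item Subterms and sound prefixes of optimal terms are optimal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing a degenerate block by its leaf decreases (W1) by at least $k$
and removes at most one element. Without degenerate blocks, the number of
elements is at most the size of the meaning. So for a given meaning and a
given value of (W1) the number of elements is bounded, and then all remaining
components are bounded from below.

(2) The condition is clearly necessary. If $s$ satisfies it, then
$w(s) \leq w(t)$ for every sound $t$ without degenerate blocks and with
$\sem{t} \ac \sem{s}$, by induction on $s$ using Lemma~\ref{lem:blocks}. By
(1) this suffices.

(3) Suppose that a join has a header or cell $f$ as an internal argument, and
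let $u$ be its other argument. We replace the join by $f$ and attach $u$ at an
own link of $f$, either by joining it with the argument there or by adding
the link. The latter is not needed for sort $0$, because it would decrease
(W1). If a cell has a header as its internal argument, we move the cell to the
own link of that header. Both steps preserve soundness, the weight and the
meaning modulo AC. In every context and instance they remove a pair counted
by $\mu$ and create none. Hence repeating them leads to an optimal term.

(4) Tidiness is inherited. A lighter replacement for a subterm or a sound
prefix gives a lighter replacement for the whole term, which is sound by
Lemma~\ref{lem:basic}. For prefixes, note that terms with AC-equal meanings
contain each variable equally often.
\end{proof}

In particular, for every term there is an optimal term with an AC-equal
meaning. Variables and the two sides of each AC axiom are optimal.

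\subsection{The Shape of Optimal Blocks}

An \emph{entrance} of sort $a$ in a block is an exit of sort $a$, or the root
of the block if it has sort $a$.

\begin{lem}
\label{lem:shape}
Every block $b$ of an optimal term has the following properties.
\begin{enumerate}
\item For each sort, $b$ has at most one entrance and at most one header.
\item The claim of each cell is the type of its element.
\item If $b$ has a typed $0$-leaf, then it has at most $k$ $0$-leaves.
\item If $b$ has a header of sort $0$ with fewer than $k$ own links, then it
has no elements.
\item Suppose that $b$ has sort $0$ and that an element whose type contains
$p_j$ belongs to a cell or to a header of a sort greater than $j$. Then $b$
has a header of sort $j$ with $k$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we show that a violation yields a lighter sound term with an
AC-equal meaning. When we move an argument, we first attach it at its new
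place and then drop it at the old one. This may require the following
repairs, from the bottom up. A symbol left without arguments is dropped from
its parent. A join left with one argument, or a cell left with only its link,
is replaced by that argument. A header of sort $0$ left without its exit is
replaced by the sum of its remaining arguments.

Repairs delete no elements, so they increase none of (W2)--(W6). They do not
increase (W1) either: a header of sort $0$ loses an own link only after a
header of sort $0$ without own links has been deleted, which saves $k$.

(1) Of two entrances of the same sort, one is an exit which does not lie
above the other entrance. We move its argument and join it with the subterm
at the other entrance. This decreases (W5) and increases no earlier component.
So each sort has at most one entrance and hence at most one region. As every
header of sort $0$ has an exit of sort $1$, there is at most one such header.

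Suppose that two headers have the same nonzero sort. They lie in one region
and have no exit sort in common. We move the exits of the second header to
the first. If the sort is some $j \leq m$, we also put each element of the
second header into a new cell of sort $\{p_j\}$. These cells are attached,
through new headers of sorts $j+1, \dots, m+1$, at the exit of sort $j+1$ of
the first header, adding this exit or joins as needed. Then we delete the
second header, keeping the argument of its own link in its place if there is
one. This decreases the number of headers of sort $j$ in (W3), or otherwise
(W6), and increases no earlier component.

(2) Suppose that the element $e$ of a cell of sort $\alpha$ has type
$\beta \supsetneq \alpha$. We replace the cell by a header of sort $\alpha$
with the same own link, if any, and an exit to a cell of sort $\beta$
containing $e$. This preserves (W1)--(W3) and decreases (W4).

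(3) Suppose that there are more than $k$ $0$-leaves and that one of them,
$e$, is typed. By (1) they all belong to one region. We replace this region by
a header with $k$ own links, among which we distribute the other $0$-leaves
using joins. Its exit leads through new headers to a cell containing $e$, and
this chain is joined with the argument of the former exit if there was one.
Then (W1) does not increase and (W2) decreases.

(4) Moving an element to a new own link of the header decreases (W1).

(5) The path from the root of $b$ to the element passes through a header of
sort $j$. If this header has fewer than $k$ elements, we move the element
there. This improves the number of its elements in (W3) and increases no
earlier component.
\end{proof}

By (1) and tidiness, every region of such a block consists of an optional
header, followed by a possibly empty chain of cells, followed by a possibly
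empty tree of joins. Let $d$ be the largest number of sorts of an AC symbol.
Since only headers have exits, every region starts at depth less than $d$ in
its block. We put
\[
K = k(m+1) \qquad\qquad c = d + K
\]
and call the symbols at depth less than $c$ in the block its \emph{core}. We
record three consequences of Lemma~\ref{lem:shape}.
\begin{itemize}
\item[(C1)] The core contains all headers and the first $K$ cells of every
chain.
\item[(C2)] If the core does not contain all of some region, then it contains
at least $K$ binary joins or cells of that region. So if the block has $n$
leaves, then the core has at least $\min(n,k)$ arguments outside itself.
\item[(C3)] At most $K$ typed leaves lie outside cells, and they are all
arguments of the core.
\end{itemize}

\section{Local Properties of Optimal Terms}
\label{sec:local}

We now show that all relevant properties of optimal terms can be read off
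from parts of bounded height. The \emph{level} of a symbol with elements is
$j$ if it is a header of sort $j$, and $m+1$ if it is a cell. Let $h = mc$.
The restriction on levels in the next lemma is what stops the regress
mentioned in Section~\ref{sec:sim}.

\begin{lem}
\label{lem:witness}
If $t$ is optimal and $\sem{t}$ matches $p_j$, then $t$ has a prefix of height
at most $h$ whose meaning matches $p_j$ and in which all symbols with elements
have level less than $j$.
\end{lem}

\begin{proof}
We construct such a prefix of height at most $jc$ by induction on $j$. The
non-variable proper subterms of $p_j$ are patterns with smaller indices. If
the root of $p_j$ is free, then it is also the root of $t$ and we apply the
induction hypothesis to the arguments.

Otherwise $p_j \ac q_1 + \dots + q_r + x_1 + \dots + x_v$ as in (F1), with
$r + v < k$. Then $t$ starts with a block $b$ of $+$ of sort $0$, say with $n$
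leaves, and there are distinct leaves $e_1, \dots, e_r$ whose meanings match
$q_1, \dots, q_r$. Let $q_i = p_{j'}$. If $e_i$ belongs to a symbol of level
greater than $j'$, then the header of sort $j'$ has $k$ elements by
Lemma~\ref{lem:shape}(5), and we replace $e_i$ by one of them which is not in
use. So we may assume that each $e_i$ is a $0$-leaf or an element of a header
of a sort less than $j$.

Let $b'$ be the largest prefix of the core of $b$ in which all symbols with
elements have level less than $j$. By (C3) and the order of the headers, every
$e_i$ is a leaf of $b'$. Moreover, $b'$ has between $\min(n,k)$ and $n$
leaves. If $b$ has no elements, this follows from (C2). Otherwise the root of
$b$ is a header, which has $k$ own links by Lemma~\ref{lem:shape}(4). We
extend $b'$ by the prefixes which the induction hypothesis provides for
$e_1, \dots, e_r$. By (F1) the meaning of the result matches $p_j$.
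\end{proof}

\begin{lem}
\label{lem:visible}
If $t$ is optimal and $\sem{t}$ is $\xS/\AC$-reducible, then some subterm of
$t$ has a prefix of height at most $c + h$ whose meaning is
$\xS/\AC$-reducible.
\end{lem}

\begin{proof}
Let $u$ be a subterm of $\sem{t}$ as in (F2), matching a left-hand side $\ell$
of $\xS^e$. By the proof of Lemma~\ref{lem:blocks} there are two cases. If $u$
is the meaning of a subterm of $t$, we apply Lemma~\ref{lem:witness}.
Otherwise $\m{in}_a(u)$ is the meaning of a subterm which starts with a block
of sort $a \neq 0$ with at least two leaves. We choose leaves for the
non-variable summands of $\ell$ according to (F1). A chosen leaf which is not
an argument of the core lies in a cell by (C3). By (C1) and
Lemma~\ref{lem:shape}(2) it can be replaced by an unused argument of the core
with the same type. We extend the core by the prefixes of the chosen leaves
from Lemma~\ref{lem:witness}. By (C2) and (F1), the result has the meaning
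$\m{in}_a(u')$ for some $u'$ which matches $\ell$.
\end{proof}

Optimality is defined by a comparison with all other representations.
Nevertheless, its failure is always visible locally.

\begin{lem}
\label{lem:local}
Let $t$ be a sound term which is not optimal, but whose proper subterms are
optimal. If a sound prefix $p$ of $t$ contains all function symbols of $t$ at
depth at most $c + h$, then $p$ is not optimal.
\end{lem}

\begin{proof}
If $t$ is not tidy, then the violation is at the root and $p$ is not tidy
either. Otherwise, by Lemma~\ref{lem:optimal}, $t$ starts with a block $b$
which is degenerate or has a lighter rearrangement. This block consists of
the root of $t$ and the top blocks of some of its optimal arguments. The top
block $b'$ of $p$ contains the root and the cores of these blocks. If $b$ is
degenerate, then $b' = b$ by (C2), and $p$ is not minimal.

In the remaining case, let $b^*$ be a tidy rearrangement of $b$ of least
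weight. Together with its leaves it forms an optimal term, and
$w(b^*) < w(b)$. We turn $b^*$ into a rearrangement of $b'$ which is lighter
than $b'$.

By (C1), the parts of $b$ which are missing from $b'$ consist of cells and
joins, and they hang at own links, where $p$ has variables. The leaves of a
missing part of sort $a$ are $a$-leaves, which are untyped if $a = 0$, and
elements of type $a$ in cells. So $w(b) - w(b')$ is the weight of the missing
cells.

Every typed leaf of $b$ which is not missing has the same type in $p$ as in
$t$. For an element of a cell below the root this follows from
Lemma~\ref{lem:shape}(2) and the soundness of $p$. Every other typed leaf has
depth at most $c + 1$ by (C3), so Lemma~\ref{lem:witness} applies.

If a cell of sort $\alpha$ is missing, then $b'$ retains at least $K$ elements
of type $\alpha$ by (C1). At most $K$ typed leaves of $b^*$ lie outside cells.
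After permuting leaves of equal type in $b^*$ we may therefore assume that all
missing elements lie in cells of $b^*$. These cells have the same sorts as in
$b$, by Lemma~\ref{lem:shape}(2).

Now we delete these cells and the other missing leaves from $b^*$. In
exchange we add, for each missing part of sort $a$, the corresponding variable
of $p$ as an $a$-leaf at the entrance of sort $a$ or in its region. Something
of sort $a$ is added if and only if something of sort $a$ is deleted. So for
$a \neq 0$ only joins and own links have to be adjusted. If a part of sort $0$
is missing, then $b'$ has more than $k$ untyped $0$-leaves by (C2) and
Lemma~\ref{lem:shape}(3). They are all $0$-leaves in the new block, so a
header of sort $0$ can keep its number of own links. We obtain a rearrangement
of $b'$ of weight
\[
w(b^*) - \bigl(w(b) - w(b')\bigr) < w(b')
\]
Hence $p$ is not minimal.
\end{proof}

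A \emph{small step} leads from $C[\ell\sigma]$ to $C[r\sigma]$, where $\ell$
and $r$ are linear non-variable terms of height at most $c$ with
$\sem{\ell} \ac \sem{r}$.

\begin{lem}
\label{lem:connect}
Optimal terms $s$ and $t$ with $\sem{s} \ac \sem{t}$ are connected by small
steps between optimal terms. Moreover, $\mu(C[s\sigma]) = \mu(C[t\sigma])$
for all $C$ and $\sigma$.
\end{lem}

\begin{proof}
We use induction on $s$ and Lemma~\ref{lem:blocks}. The only interesting case
is that $s$ and $t$ start with blocks $b$ and $b'$. By the induction
hypothesis we may assume that corresponding leaves are equal. Then
$w(b) = w(b')$. By (W7) and Lemma~\ref{lem:shape}(1), the blocks have the same
kind of header, if any, and the same number of cells in every sort. Hence
they also have the same number of $0$-leaves.

By exchanging the elements of adjacent cells in $b$, we bring those elements
which lie outside cells in $b'$ to the fronts of their chains. There are at
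most $K$ of them, so they are now arguments of the core. A single small step
which permutes typed arguments of the core then achieves that the two blocks
have the same elements at the same places in their headers, the same elements
in each chain up to order, and the same $0$-leaves. Further exchanges of
adjacent elements put the chains into the same order.

It remains to rearrange the trees of joins. This is done by the associativity
and commutativity of joins and, at a header $\m{H}$ of sort $0$, by permuting
its own links and by steps
\[
\m{H}(x + y, z, \dots) \leftrightarrow \m{H}(x, y + z, \dots)
\]
These connect any two distributions of the $0$-leaves among the own links.

All these steps preserve soundness, tidiness and the weight. In every context
and instance they also preserve which symbols form a region, and which of
them lie below each of its headers and cells. Here we use that a typed leaf
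is not a variable and does not start with a block of $+$ of sort $0$, so it
never becomes part of a region of $b$. Hence $\mu$ is preserved.
\end{proof}

\begin{cor}
\label{cor:measure}
Let $p$ be sound and $q$ optimal with $\sem{p} \ac \sem{q}$, and let
$s = C[p\sigma]$ and $t = C[q\sigma]$. If $p$ is optimal then
$(w(s),\mu(s)) = (w(t),\mu(t))$. Otherwise the first pair is lexicographically
greater than the second.
\end{cor}

\begin{proof}
We have $w(s) - w(t) = w(p) - w(q) \geq 0$. If $w(p) = w(q)$ then $p$ is
minimal, and the claim follows from Lemmata~\ref{lem:optimal}(3)
and~\ref{lem:connect}.
\end{proof}

\section{The Rewrite System}
\label{sec:system}

The results of the previous section concern sound terms only. We now pass to
a signature over which every term is sound.

\subsection{Certificates}

\begin{defi}
Consider an element $e$ of a symbol of level $j$. A \emph{certificate} for it
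is a prefix of $e$ of height at most $h$ whose meaning matches all patterns in
the claim, and in which all symbols with elements have level less than $j$. A
\emph{certified term} is a term over $\Gamma$ together with a certificate for
each of its elements.
\end{defi}

Certified terms are sound by Lemma~\ref{lem:basic}(2). Every optimal term can
be certified, by taking unions of the prefixes from Lemma~\ref{lem:witness}.

In a certified term we tie every symbol to all symbols in the certificates of
its elements. The resulting connected components are called \emph{pieces}. If
a symbol is not the root of its piece, then it lies in a certificate of an
ancestor in that piece. The same holds for this ancestor unless it is the
root, and the levels of the successive ancestors increase strictly. Hence
every piece has height at most
\[
g = 1 + (m+1)h
\]
and there are only finitely many pieces.

Let $\Sigma$ have one function symbol for each piece, including its
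certificates, with one argument for each argument of the piece. Every symbol
without elements is a possible piece, so $\xF \subseteq \Sigma$. A certified
term decomposes uniquely into pieces. Conversely, every composition of pieces
is a certified term with exactly these pieces. We therefore \emph{identify
terms over $\Sigma$ with certified terms}. The notions of meaning, weight,
height and optimality always refer to the underlying term over $\Gamma$. The
expansion $|t|$ is obtained from $\sem{t}$ by erasing the symbols $\m{in}_a$
and $\m{out}_a$. Equivalently, every join, header and cell is replaced by the
sum of its arguments.

A connected union of pieces of $t$, with distinct variables as arguments, is
called a \emph{factor} of $t$. It is a linear term $p$ over $\Sigma$ with
$t = C[p\sigma]$ for a context and a substitution over $\Sigma$. Factors of
optimal terms are optimal by Lemma~\ref{lem:optimal}(4). The pieces which meet
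a connected set of symbols of height $n$ form a factor of height at most
$n + 2g$.

\begin{defi}
Let $N = 3(c + g + h)$. The TRS $\xR$ contains the following rules for every
linear term $p$ over $\Sigma$ of height at most $N$, up to renaming.
\begin{itemize}
\item[(R1)] If $p$ is not optimal, one rule $p \to q$ where $q$ is optimal and
$\sem{q} \ac \sem{p}$.
\item[(R2)] If $\sem{p}$ is $\xS/\AC$-reducible, one rule $p \to q$ where
$\sem{p} \to_{\xS/\AC} \cdot \to_\xD^* \sem{q}$.
\end{itemize}
The set $\xB$ consists, up to renaming, of all equations $p \approx q$ between
linear optimal terms over $\Sigma$ of height at most $N$ with
$\sem{p} \ac \sem{q}$.
\end{defi}

The right-hand sides exist by Lemmata~\ref{lem:optimal} and~\ref{lem:basic}(3),
and they contain no new variables. No left-hand side is a variable. So $\xR$
is a finite left-linear TRS, and $\xB$ is a finite set of linear equations
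which contains $\AC$. Both can be computed. Indeed, a block of an optimal term
has at most $d$ headers and no more cells and joins than leaves, so the
optimal terms with a given meaning can be found by a finite search.

\subsection{Correctness Proof}

\begin{lem}
\label{lem:term}
The relation $\to_{\xR/\xB}$ terminates.
\end{lem}

\begin{proof}
Under the expansion, a step with (R2) becomes an $\xS/\AC$-step, while steps
with (R1) or $\xB$ become AC equalities. So an infinite sequence eventually
uses only (R1) and $\xB$, and from then on the meaning is constant modulo AC.
By Corollary~\ref{cor:measure}, the pair $(w,\mu)$ is preserved by $\xB$ and
decreased by (R1). This contradicts Lemma~\ref{lem:optimal}(1).
\end{proof}

\begin{lem}
\label{lem:nf}
If $t$ is an $\xR$-normal form, then $t$ is optimal and $\sem{t}$ is an
$\xS/\AC$-normal form.
\end{lem}

\begin{proof}
Suppose that $t$ is not optimal, and let $u$ be a smallest subterm of the
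underlying term over $\Gamma$ which is not optimal. Let $p$ be the factor of
$t$ formed by the pieces which meet $u$ at depth at most $c + h$. The part of
$p$ within $u$ is a sound prefix of $u$, which is not optimal by
Lemma~\ref{lem:local}. So $p$ is not optimal by Lemma~\ref{lem:optimal}(4). Its
height is at most $N$, and hence (R1) applies to $t$.

If $t$ is optimal and $\sem{t}$ is reducible, we take the factor formed by the
pieces which meet the prefix from Lemma~\ref{lem:visible}. Its meaning is
reducible by Lemma~\ref{lem:basic}(2), so (R2) applies to $t$.
\end{proof}

\begin{lem}
\label{lem:unique}
If $s$ and $t$ are optimal terms over $\Sigma$ with $\sem{s} \ac \sem{t}$,
then $s \sim_\xB t$.
\end{lem}

\begin{proof}
First suppose that $s$ and $t$ differ only in one certificate. Consider the
pieces of $s$ which meet the symbol owning this certificate or one of the two
versions of the certificate. They form a factor $p$ of $s$, and the same
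positions form a factor $q$ of $t$. The equation $p \approx q$ belongs to
$\xB$ and transforms $s$ into $t$. Since certificates can be changed
independently of each other, any two certifications of an optimal term are
$\xB$-equivalent.

By Lemma~\ref{lem:connect} it remains to consider a small step from
$C[\ell\sigma]$ to $C[r\sigma]$ between optimal terms over $\Gamma$, and to
show that a given certification of the first term is $\xB$-equivalent to some
certification of the second. Let $p_0$ be the factor formed by the pieces
which meet $\ell$, and let $q_0$ be the result of the small step on $p_0$. In
$C[r\sigma]$ we choose new certificates for all elements of symbols in $q_0$.
All other symbols keep their certificates, which do not meet $p_0$. The new
certificates may reach into pieces below $q_0$. Adding these pieces to both
$p_0$ and $q_0$ gives factors $p$ and $q$ of the two certified terms, with the
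same context and the same substitution. They are optimal, have AC-equal
meanings, and their height is at most $2c + 3g + h \leq N$. Hence
$p \approx q$ belongs to $\xB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the conditions of Definition~\ref{def:sim}. Condition (2) holds by
construction.

Steps with $\xR$ and $\xB$ preserve the meaning up to convertibility in
$\xS \cup \xD \cup \AC$. Let $s$ and $t$ be terms over $\Sigma$ whose meanings
are convertible in this sense. By Lemma~\ref{lem:term} they have $\xR$-normal
forms $s'$ and $t'$. By Lemma~\ref{lem:nf} these are optimal and their
meanings are normal forms of $(\xS \cup \xD)/\AC$. Lemma~\ref{lem:SD} gives
$\sem{s'} \ac \sem{t'}$, and Lemma~\ref{lem:unique} gives $s' \sim_\xB t'$.
This proves (1). As terms over $\xF$ are their own meanings, it also proves
(4).

Finally, let $u$ be an $\xR$-normal form of a term $s$ over $\xF$. By
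Lemmata~\ref{lem:nf} and~\ref{lem:SD}, $\sem{u}$ is AC-equal to an
$\xS/\AC$-normal form of $s$. So it is a term over $\xF$ and coincides with
$|u|$. This proves (3).
\end{proof}

\section{The Scope of Left-Linear Completion}
\label{sec:scope}

The \emph{linearization} of a term is obtained by replacing its variable
occurrences with distinct variables. Theorem~\ref{thm:main} leads to an exact
and decidable criterion for arbitrary AC-complete systems.

\begin{thm}
\label{thm:char}
A finite \textup{AC}-complete \textup{TRS} $\xS$ has a plain simulation if and
only if the linearization of each of its left-hand sides is
$\xS/\AC$-reducible.
\end{thm}

\begin{proof}
Suppose that the condition holds. For the linearization $\ell'$ of each
left-hand side we choose a step $\ell' \to_{\xS/\AC} r'$, and let $\xS'$
consist of the rules $\ell' \to r'$. Every $\xS'/\AC$-step is an
$\xS/\AC$-step, and the two relations have the same normal forms. Hence $\xS'$
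is a left-linear AC-complete TRS with the same equational theory. It has a
plain simulation by Theorem~\ref{thm:main}, which is also a plain simulation
of $\xS$.

Conversely, suppose that $\xS$ has a plain simulation and that the
linearization $\ell'$ of a left-hand side $\ell$ is irreducible. Write
$\ell = \ell'\theta$, where $\theta$ maps variables to variables, and let $u$
be an $\xR$-normal form of $\ell'$. Condition (2) gives $|u| \ac \ell'$. Since
$\xR$ is left-linear, $u\theta$ is an $\xR$-normal form of $\ell$. But
$|u\theta| \ac \ell$ is reducible, which contradicts condition (3).
\end{proof}

Ground equations are among the inputs on which left-linear AC completion was
found to diverge in \cite{NHM25}. Narendran and Rusinowitch \cite{NR91} proved
that every finite set of ground equations is equivalent modulo AC to a finite
ground AC-complete TRS. Since such a TRS is left-linear, we obtain the
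following result.

\begin{cor}
Every finitely presented ground \textup{AC} theory has a conservative
extension which is presented by a finite left-linear \textup{TRS} that is
complete modulo a finite set of linear equations. \qed
\end{cor}

We also obtain a converse of the simulation result in
\cite[Section~7.2]{NHM25}, up to auxiliary symbols and axioms. We refer to
\cite[Section~4.1]{NHM25} for the inference system and its fair runs.

\begin{cor}
\label{cor:run}
Suppose that general \textup{AC} completion of a finite set of equations
$\xE$ succeeds with a left-linear \textup{TRS}. Then there are finite sets of
equations $\xE' \supseteq \xE$ and $\xB \supseteq \AC$ such that
$\xE' \cup \xB$ is a conservative extension of $\xE \cup \AC$, the equations
of $\xB$ are linear and expand to \textup{AC} identities, and left-linear
completion modulo $\xB$ has a fair and non-failing run for $\xE'$.
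\end{cor}

\begin{proof}
Take a plain simulation of the resulting TRS, let $\xE' = \xE \cup \xR$, and
use the reduction order $\to^+_{\xR/\xB}$. We orient the equations of $\xR$
and then simplify and delete the remaining ones. The run is fair because
$\xR$ is left-linear and all critical pairs are joinable modulo $\xB$.
\end{proof}

Finally, some theories are out of reach even if we drop the expansion and
allow infinitely many symbols, rules and axioms. Consider abelian groups over
the signature $\{+, -, \m{0}\}$.

\begin{thm}
\label{thm:groups}
There are no left-linear \textup{TRS} $\xR$ and set of regular equations
$\xB$ such that $\xR$ is complete modulo $\xB$ and $\xR \cup \xB$ is a
conservative extension of the theory of abelian groups.
\end{thm}

\begin{proof}
Suppose otherwise. Let $u$ be a normal form of $x + (-y)$ and let
$\theta = \{y \mapsto x\}$. By left-linearity $u\theta$ is a normal form, so it
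is $\xB$-equivalent to a normal form of $\m{0}$, which is ground. Since $\xB$
is regular, $u$ is ground. Hence $x + (-y)$ is convertible with
$u = u\theta$ and therefore with $\m{0}$, contradicting conservativity.
\end{proof}

\section{Conclusion}

We have shown that AC matching adds no expressive power to finite left-linear
complete systems once auxiliary symbols and linear axioms for them are
allowed (Theorem~\ref{thm:main}). For an arbitrary finite AC-complete system,
the only obstacle to a plain simulation is a left-hand side whose
linearization is irreducible (Theorem~\ref{thm:char}). For abelian groups this
obstacle survives every change of presentation (Theorem~\ref{thm:groups}).

Two questions remain open. First, our set $\xB$ contains more than AC axioms,
for instance equations which exchange the entries of adjacent cells.
Example~\ref{exa:and} needs no such equations, and we do not know whether they
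can always be avoided. Second, our results concern existence. The
construction produces very large systems, and the auxiliary equations in
Corollary~\ref{cor:run} are computed from a system which is already
AC-complete. A practical procedure would have to introduce the few symbols
which a given problem needs during completion.

\end{document}
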